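\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sl}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Slopes of Tilings without Aperiodic Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tiling has slope $\theta$ when $\theta$ is its only direction of periodicity.
Jeandel and Vanier proved that the sets of slopes of tiling systems are the
recursively enumerable subsets of $\QQ\cup\{\infty\}$. We give a short,
elementary proof, which uses five explicit local rules and no aperiodic tile set.
\end{abstract}
\keywords{tilings, periodicity, recursively enumerable sets.}
\maketitle

\section{Introduction}

Tiling systems, which go back to Wang \cite{Wang}, describe colourings of the
plane by finitely many local constraints. Berger \cite{Berger} showed that such
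constraints can simulate Turing machines and can exclude all periodicity.
Between the aperiodic tilings and the biperiodic ones lie those with exactly one
direction of periodicity, called their \emph{slope}. Jeandel and Vanier
determined which sets of directions arise in this way.

\begin{theorem}[\cite{JV10}]\label{main}
A subset of $\QQ\cup\{\infty\}$ is the set of slopes of some tiling system if and
only if it is recursively enumerable.
\end{theorem}

The difficult half is to realize a given set $R$. The construction of \cite{JV10}
has seven layers. It starts from Kari's deterministic aperiodic tile set
\cite{Kari}, cuts it into squares, equalizes their sizes and offsets, and copies
the aperiodic background from square to square. It then compresses the input so
that a computation fits in a square. Four slopes need separate constructions.
The theorem was later complemented by a description of the period vectors in
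terms of linear space \cite{JV15}, and extended to dimension three
\cite{MV,GHV}; see also \cite{JMV}. The constructions of \cite{JV15,MV} again
rely on deterministic aperiodic tiles, and we know of no earlier proof that
avoids them.

Our proof rests on two observations.
\begin{itemize}
\item The aperiodic background is there to keep degenerate tilings from having
unwanted slopes. It is enough to confine these slopes to $0$, $1$ and $\infty$,
because a linear change of coordinates moves these three directions \emph{into
$R$}. The same change of coordinates removes the special slopes.
\item A biperiodic tiling has no slope, so it need not be excluded. A
deterministic machine that has been running forever on a bounded tape is
periodic, hence harmless. We therefore never force a computation to start, and
we need neither squares nor a compressed input.
\end{itemize}

Several ingredients come from earlier work. From \cite{JV10} we keep the graph
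used in Section~\ref{S:re}, the use of diagonal signals to compare distances, the
passage to a large multiple of the period to gain room, and the two-coloured
plane that breaks biperiodicity. Linear space computations in vertical strips
appear in \cite{JV15}. Spreading out a computation so that degenerate tilings
contain none of it is an idea from the study of countable tiling systems
\cite{JV13,ST}. The closure properties of Lemma~\ref{closure} are folklore.

Section~\ref{S:def} fixes the definitions and the encoding of machines.
Sections~\ref{S:re} and~\ref{S:real} prove the two halves of the theorem. Only
textbook facts about Turing machines are assumed.

\section{Definitions}\label{S:def}

\subsection{Tilings}

A \emph{tiling system} $\tau$ consists of a finite set $T$ of tiles and a finite
set of forbidden patterns, each a map from a finite subset of $\ZZ^2$ to $T$. A
\emph{tiling} is a map $c:\ZZ^2\to T$. It is \emph{valid} if it contains no
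translate of a forbidden pattern. We describe forbidden patterns by \emph{rules},
that is, conditions on a bounded neighbourhood which must hold at every cell. We
write $[P]$ for $1$ if $P$ is true and $0$ otherwise.

\subsection{Periodicity}

A nonzero vector $e=(p,q)\in\ZZ^2$ has \emph{direction}
$q/p\in\QQ\cup\{\infty\}$. It is a \emph{period} of $c$ if $c(z+e)=c(z)$ for all
$z$. If $c$ has periods and they all have direction $\theta$, then $\theta$ is the
\emph{slope} of $c$. If $c$ has periods in two directions, it is
\emph{biperiodic}. It is then invariant under a subgroup of finite index, so it
has a period in every direction. For the same reason, a superposition of finitely
many biperiodic maps is biperiodic. We write $\Sl_\tau$ for the set of slopes of
the valid tilings of $\tau$.

We will use the following fact twice.
\begin{itemize}
\item[$(*)$] If $\Phi$ maps a set $X$ with $K$ elements to itself, then every
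sequence $(x_i)_{i\in\ZZ}$ with $x_{i+1}=\Phi(x_i)$ has period $K!$.
\end{itemize}
Indeed, the sequence lies in $\bigcap_k\Phi^k(X)$, and $\Phi$ permutes this set.

A $2\times2$ integer matrix $A$ with $\det A\neq0$ permutes the directions, by
sending the direction of $e$ to that of $Ae$.

\begin{lemma}\label{closure}
\begin{enumerate}
\item[(a)] Finite subsets of $\QQ\cup\{\infty\}$, and finite unions of sets of
slopes, are sets of slopes.
\item[(b)] From $\tau$ and $A$ one can compute a tiling system $A\tau$ with
$\Sl_{A\tau}=A\Sl_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A system with one tile has no slope. With two tiles and the rule
$c(z+e)=c(z)$, the only possible slope is the direction of $e$, and the indicator
function of $\ZZ e$ has this slope. For a union, take disjoint tile sets and
forbid adjacent tiles that come from different systems.

(b) Add a blank tile, and fix a set $E$ of representatives of $\ZZ^2/A\ZZ^2$.
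Require that translation by either column of $A$ preserves the set of blank
cells, and that every translate of $E$ contains exactly one nonblank cell. The
nonblank cells then form one coset of $A\ZZ^2$. Replace each forbidden pattern
$P$ by the pattern $Az\mapsto P(z)$. Up to translation, the valid tilings are now
those given by $c'(Az)=c(z)$ and blank elsewhere, with $c$ valid for $\tau$. The
periods of $c'$ are the images under $A$ of the periods of $c$.
\end{proof}

\subsection{Computability}

A set $R\subseteq\QQ\cup\{\infty\}$ is \emph{recursively enumerable} if some
Turing machine, given a direction in lowest terms, halts exactly when this
direction is in $R$.

For $q\ge1$ and $p\ge q+3$, we encode the pair $(p,q)$ by the word of length $p$
\[ w_{p,q}=\#\,1^{q}\,H\,0^{p-q-2}. \]
Let $\Gamma$ be a finite alphabet containing the letters $\#,1,H,0,\bot$, and let
$F:\Gamma^3\to\Gamma$. A \emph{step} transforms a word $a_0\cdots a_p$ by keeping
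$a_0$ and $a_p$ and replacing every other $a_i$ by $F(a_{i-1},a_i,a_{i+1})$. The
\emph{run} on $(p,q)$ is the sequence of words obtained from $w_{p,q}\#$ by
successive steps. The pair $(p,q)$ is \emph{accepted} if $\bot$ never appears in
its run.

\begin{lemma}\label{machine}
For every recursively enumerable $R\subseteq\QQ\cap(0,1)$ there are $\Gamma$ and
$F$ such that $R=\{q/p : (p,q)\text{ is accepted}\}$, and such that the first step
of every run changes only the letter $H$.
\end{lemma}

\begin{proof}
Let $N$ be a machine for $R$. On input $(p,q)$, let $M$ put $q/p$ in lowest terms
and simulate $p$ steps of $N$ on the result. It accepts if $N$ has halted, and
rejects otherwise. If $M$ accepts $(p,q)$ then $q/p\in R$. Conversely, if
$q/p\in R$ then $M$ accepts $(kp,kq)$ for all large $k$.

The machine $M$ uses $O(p)$ cells. After enlarging its alphabet we may therefore
take it to be a deterministic linear bounded automaton \cite{HU}, that is, a
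one-tape machine working inside $w_{p,q}\#$ with the two letters $\#$ as end
markers. Record the state in the scanned cell, with $H$ standing for a blank cell
scanned in the initial state. Let the first move change only the state, and count
a visit to an end marker together with the return as one move. On rejection let
the scanned cell become $\bot$, and let a halted machine stay idle. The next
content of an inner cell is now a function $F$ of that cell and its two
neighbours. Extend $F$ arbitrarily to the triples that never occur.
\end{proof}

\section{Every set of slopes is recursively enumerable}\label{S:re}

\begin{lemma}\label{easy}
The set $\Sl_\tau$ is recursively enumerable for every tiling system $\tau$.
\end{lemma}

\begin{proof}
The matrix $A=\left(\begin{smallmatrix}p&q\\-q&p\end{smallmatrix}\right)$ sends
the direction $q/p$ to $0$. By Lemma~\ref{closure}(b), $q/p\in\Sl_\tau$ if and
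only if, for some $n\ge1$, the system $A\tau$ has a valid tiling with period
$(n,0)$ and no vertical period. It suffices to decide this for each $n$.

Let $k$ bound the heights of the forbidden patterns. Consider the finite graph
whose vertices are the stacks of $k$ rows of period $n$ that contain no forbidden
pattern, with edges $(r_1,\dots,r_k)\to(r_2,\dots,r_{k+1})$. Valid tilings with
period $(n,0)$ are the bi-infinite walks in this graph, and we are looking for a
walk that is not periodic. Repeatedly delete the vertices that have no
predecessor or no successor; this destroys no bi-infinite walk. If every
remaining vertex has a single successor, all walks are periodic by $(*)$.
Otherwise there are two distinct bi-infinite walks that agree at all negative
times, and they cannot both be periodic.
\end{proof}

\section{Every recursively enumerable set is a set of slopes}\label{S:real}

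We first realize a set up to three exceptional directions.

\begin{lemma}\label{core}
For every recursively enumerable $R\subseteq\QQ\cap(0,1)$ there is a tiling system
$\tau$ with $R\subseteq\Sl_\tau\subseteq R\cup\{0,1,\infty\}$.
\end{lemma}

\begin{proof}
Take $\Gamma$ and $F$ from Lemma~\ref{machine}. A tile has five components:
\begin{itemize}
\item $u\in\{\#,1,H,0\}$ writes the input on the columns;
\item $v\in\{0,1\}$ marks the rows at which the machine moves;
\item $d=(d_\#,d_H)\in\{0,1\}^2$ makes $u$ and $v$ evenly spaced;
\item $s\in\{0,1\}$ switches the machine on;
\item $t\in\Gamma\setminus\{\bot\}$ is the tape.
\end{itemize}
Figure~\ref{fig} shows the intended tilings. We give the rule for each component
together with its effect.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3]
\foreach \k in {0,1,2}{
 \begin{scope}[shift={(7*\k,0)}]
 \foreach \x/\a/\h in {0/\#/2,1/1/2,2/1/3,3/1/4,4/H/5,5/0/5,6/0/5}{
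  \fill[blue!25] (\x,0) rectangle (\x+1,\h+3*\k);
  \node at (\x+0.5,-0.8) {\tiny$\a$};}
 \fill[black!55] (0,0) rectangle (1,16);
 \end{scope}}
\foreach \y in {0,7,14}{
 \draw[thick,dashed] (0,\y+0.5) -- (21,\y+0.5);
 \node[right] at (21,\y+0.5) {\small tick};}
\node at (4,11) {\small $s=1$};
\node at (18,4) {\small $s=0$};
\end{tikzpicture}
\caption{A $(7,3)$-grid. In the region $s=0$ each strip holds its input. Above
that region it performs one step at each tick.}\label{fig}
\end{figure}

\begin{description}
\item[Component $u$] It is constant on each column, so we write $u(x)$, and
\[ u(x)u(x+1)\in\{\#1,\ 11,\ 1H,\ H0,\ 00,\ 0\#\}. \tag{U} \]

\item[Component $v$] It is constant on each row, so we write $v(y)$. A row with
$v(y)=1$ is a \emph{tick}.

We say that $u$ and $v$ form a \emph{$(p,q)$-grid} if $u$ is a bi-infinite
repetition of $w_{p,q}$ and the ticks form a coset of $p\ZZ$. A \emph{strip} then
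consists of the $p+1$ columns of an occurrence of $w_{p,q}\#$.

\item[Component $d$] For $a\in\{\#,H\}$ we require
\[ d_a(x,y)+v(y)\;=\;d_a(x+1,y+1)+[u(x)=a]\;\le\;1. \tag{D} \]
In words, ticks and letters $a$ alternate along every diagonal.

\smallskip\noindent\textbf{Claim A.} \emph{If there is no tick, then $\#$ and $H$
each occur at most once in $u$. If there are infinitely many ticks both upwards
and downwards, then $u$ and $v$ form a grid. On a $(p,q)$-grid, \textup{(D)} has
exactly one solution $d$, and it has periods $(p,0)$ and $(0,p)$.}

\smallskip
Summing (D) along a diagonal gives
\[ d_a(x+k,y+k)-d_a(x,y)=\sum_{i=0}^{k-1}v(y+i)-\sum_{i=0}^{k-1}[u(x+i)=a], \]
and the first assertion follows. Next, (D) forces $d_a=0$ on every tick. If $y$ and
$y+p$ are consecutive ticks, the identity with $k=p$ says that any $p$
consecutive columns contain exactly one $a$. So the positions of $\#$ form a coset
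of $p\ZZ$, and so do those of $H$. In particular $p$ does not depend on the pair
of ticks, and by (U) we have a grid.

Finally, on a $(p,q)$-grid, for a tick $y$ and $1\le k\le p$, the identity forces
$d_a(x+k,y+k)=1-\sum_{i=0}^{k-1}[u(x+i)=a]$. This value lies in $\{0,1\}$ and
vanishes for $k=p$, so it does define a solution. Being unique, the solution
inherits the periods of the grid.

\item[Component $s$] We require
\[ s(x,y)\le s(x,y+1)\quad\text{and}\quad s(x,y)=s\bigl(x+1,\;y+[u(x)=1]\bigr).
\tag{S} \]
Each column of $s$ is thus nondecreasing, and is a shift of the previous column.
Hence the nonconstant solutions are exactly the maps $s(x,y)=[y\ge f(x)]$, where
$f:\ZZ\to\ZZ$ satisfies $f(x+1)=f(x)+[u(x)=1]$. On a $(p,q)$-grid we have
$f(x+p)=f(x)+q$, which gives the following.

\smallskip\noindent\textbf{Claim B.} \emph{On a $(p,q)$-grid, a nonconstant $s$
has period $(p,q)$ and no vertical period. It therefore has slope $q/p$.}

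\item[Component $t$] We require
\[ t(x,y+1)=
\begin{cases}
u(x)&\text{if $s(x,y)=0$ or $u(x)=\#$,}\\
t(x,y)&\text{otherwise, if $v(y)=0$,}\\
F\bigl(t(x-1,y),t(x,y),t(x+1,y)\bigr)&\text{otherwise.}
\end{cases} \tag{T} \]
On a grid, (T) computes each row of a strip from the previous row without looking
outside the strip.

\smallskip\noindent\textbf{Claim C.} \emph{On a $(p,q)$-grid with nonconstant $s$,
\textup{(T)} has exactly one solution $t:\ZZ^2\to\Gamma$. The words on the rows of
any strip are exactly the words of the run on $(p,q)$.}

\smallskip
All sufficiently low rows of a strip have $s=0$, so they must read $w_{p,q}\#$.
They determine the higher rows, which gives existence and uniqueness. Let $x_0$ be
the column of the strip where $u=H$. If a row $y<f(x_0)$ reads $w_{p,q}\#$, then so
does row $y+1$: the letter $H$ is kept because $s(x_0,y)=0$, and the other letters
are kept in every case of (T), by Lemma~\ref{machine}. So all rows up to $f(x_0)$
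read $w_{p,q}\#$. Since the letters $1$ lie to the left of $H$, the maximum of $f$
on the strip is $f(x_0)$. From that row on, $s=1$ on the whole strip, and (T)
performs one step at each tick and copies the word at the other rows.
\end{description}

It remains to check the two inclusions.

\begin{description}
\item[(1) Every element of $R$ is a slope]
Write it as $q/p$ with $(p,q)$ accepted. Take a $(p,q)$-grid, a nonconstant
solution $s$ of (S), and the maps $d$ and $t$ given by Claims A and C. The letter
$\bot$ does not occur in $t$, so this is a valid tiling. The vector $(p^2,pq)$ is a
period of $u$, $v$ and $s$, and hence of $d$ and $t$ by uniqueness. Since $s$ has
no vertical period, the tiling has slope $q/p$.

\item[(2) Every slope other than $0,1,\infty$ is in $R$]
Let $c$ be a valid tiling of slope $\theta\notin\{0,1,\infty\}$, and let $(m,n)$ be
a period of $c$. The sequences $u$ and $v$ are periodic, with periods $m\ne0$ and
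$n\neq0$.

Suppose that there is no tick. By Claim A and periodicity, $u$ contains neither
$\#$ nor $H$, so it is constant by (U). Then $d$ has period $(1,1)$, and $s$ has
period $(1,0)$ or $(1,1)$. Moreover $t$ has period $(0,1)$: in a column where $s=1$
throughout, $t$ is copied upwards, and in any other column it equals $u(x)$ on all
low cells and stays so. Every component also has period $(m,n)$, and is therefore
biperiodic. So $c$ is biperiodic, a contradiction.

Hence there are ticks. As $v$ is periodic, Claim A shows that we have a
$(p,q)$-grid for some $p$ and $q$.

Suppose that $s$ is constant. The word of a strip at one tick then determines the
next $p$ rows, in the same way for all strips and all ticks. By $(*)$, $t$ has the
vertical period $(0,pK!)$, where $K=|\Gamma|^{p+1}$. This is also a period of the
other components, contradicting $\theta\ne\infty$.

Hence $s$ is not constant. Since $(m,n)$ is a period of $s$, Claim B gives
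$\theta=q/p$. By Claim C the whole run on $(p,q)$ appears in $t$, so it avoids
$\bot$. Thus $(p,q)$ is accepted and $\theta\in R$.\qedhere
\end{description}
\end{proof}

We now move the three exceptional directions into the set to be realized.

\begin{lemma}\label{hard}
Every recursively enumerable $R\subseteq\QQ\cup\{\infty\}$ is a set of slopes.
\end{lemma}

\begin{proof}
By Lemma~\ref{closure}(a) we may assume that $R$ contains three distinct
directions $\alpha_1,\alpha_2,\alpha_3$; indices are taken modulo $3$. Choose
integer vectors $e_i$ of direction $\alpha_i$. They satisfy a linear relation with
nonzero integer coefficients, so after rescaling we have $e_1+e_2+e_3=0$.

The matrix $A_i$ with columns $e_i,e_{i+1}$ sends the directions $0,\infty,1$ to
$\alpha_i,\alpha_{i+1},\alpha_{i+2}$. It therefore maps the interval $(0,1)$ onto
the open arc of the real projective line that joins $\alpha_i$ to $\alpha_{i+2}$
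and avoids $\alpha_{i+1}$. These three arcs cover all directions except
$\alpha_1,\alpha_2,\alpha_3$.

The set $R_i=\{\theta\in\QQ\cap(0,1): A_i\theta\in R\}$ is recursively enumerable.
Let $\tau_i$ be the system that Lemma~\ref{core} provides for it. Then
$A_i\Sl_{\tau_i}$ contains the part of $R$ lying on the $i$th arc. It is also
contained in $R$, because $A_i$ sends $0$, $1$ and $\infty$ into $R$. Hence
\[ R=\{\alpha_1,\alpha_2,\alpha_3\}\cup A_1\Sl_{\tau_1}\cup A_2\Sl_{\tau_2}\cup
A_3\Sl_{\tau_3}, \]
which is a set of slopes by Lemma~\ref{closure}.
\end{proof}

Lemmas~\ref{easy} and~\ref{hard} together prove Theorem~\ref{main}.

\section{Concluding remarks}

The characterization of slopes in dimension two does not depend on the existence
of aperiodic tile sets. All it requires of the geometry is the alternation
rule~(D) and a change of lattice.

The proof has one non-effective step, the distinction between $|R|\le2$ and
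$|R|\ge3$, which the statement of Theorem~\ref{main} allows. When $|R|\ge3$, the
tiling system can be computed from a machine for $R$, by waiting until three
elements have been found. For a single algorithm that also covers the smaller sets
without being told their elements, one should turn to the construction of
\cite{JV10}.

\end{document}
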